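\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\kk}{\Bbbk}
\newcommand{\U}{\mathcal U}\newcommand{\bU}{\overline{\mathcal U}}
\newcommand{\bL}{\mathbf L}\newcommand{\tB}{\widetilde B}
\newcommand{\Iu}{I_{\mathrm{uf}}}\newcommand{\If}{I_{\mathrm f}}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Newt}{Newt}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\pt}{pt}
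\DeclareMathOperator{\IC}{IC}\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Triangular bases for partially compactified cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the common triangular basis of a quantum upper cluster algebra restricts to a basis of the partial compactification, with no condition on the frozen variables. This holds for every injective-reachable seed with skew-symmetric exchange matrix, and for the seeds from Lie theory treated by Qin, in all symmetrizable types.

We deduce it from a stronger statement: the Newton polytope of a linear combination of basis elements is the convex hull of their Newton polytopes. In particular, triangular basis elements and theta functions have the same Newton polytopes. For the proof, we realize the basis elements as characters of simple modules, and show that such a module is determined by any one of its extremal weights.
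\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Fomin and Zelevinsky \cite{FZ} expected that coordinate rings from Lie theory are cluster algebras, and that they have analogs of the dual canonical basis containing the cluster monomials. Qin \cite{Q17} proposed the common triangular basis $\bL$ as this analog. In \cite[Theorem 1.1]{Q}, he constructed $\bL$ for almost all quantum upper cluster algebras $\U$ from Lie theory, and he quasi-categorified it when the Cartan matrix is symmetric. Fei and Liu \cite{FL} have since constructed $\bL$ for every injective-reachable seed.

These constructions invert the frozen variables. Many coordinate rings, such as those of algebraic groups and Grassmannians, are instead partial compactifications $\bU\subset\U$, in which the frozen variables are not inverted. The set $\bL\cap\bU$ is a basis of $\bU$ only if the poles of different basis elements never cancel.

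So far, this has been known only under conditions on the frozen rows of the exchange matrix. Qin assumes that each frozen vertex can be optimized, that is, its row becomes nonnegative in some seed \cite[Proposition 2.15]{Q}. Fei and Liu allow rows in the closure of a $g$-vector fan. They also show that $\bL\cap\bU$ spans $\bU$ exactly when the basis elements have the same orders as the theta functions along the frozen divisors, and they keep this as a hypothesis in several results. For theta functions themselves, the absence of cancellation was conjectured in \cite{GHKK} and proved in \cite{CMMM} by means of broken lines.

We remove the condition on the frozen rows.

\subsection{Main results}

We work with \emph{foldable} exchange matrices (Definition \ref{def:fold}). By Lemma \ref{lem:examples}, they include:
\begin{enumerate}
\item all injective-reachable skew-symmetric matrices;
\item the exchange matrices of all the families in \cite[Theorem 1.1]{Q}, for every symmetrizable Cartan matrix.
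\end{enumerate}
Foldability concerns only the unfrozen part $B$. The frozen rows and the compatible quantization are arbitrary.

\begin{Thm}\label{thm:main}
Let $t$ be an injective-reachable quantum seed whose matrix $B$ is foldable. Then $\bU(t)$ has the common triangular basis, that is, $\bL\cap\bU(t)$ is a $\Z[q^{\pm1/2}]$-basis of $\bU(t)$. The same holds after inverting any subset of the frozen variables.
\end{Thm}

Let $\Newt(z)$ be the convex hull of the exponents in the Laurent expansion of $z\in\U$ in a given seed. Theorem \ref{thm:main} is a special case of the following result. In the terminology of \cite{CMMM}, it says that $\bL$ is valuatively independent.

\begin{Thm}\label{thm:newton}
Let $t$ be as in Theorem \ref{thm:main}. In every seed of $\U(t)$, and for every finite sum with coefficients $c_m\in\Z[q^{\pm1/2}]$, we have
\[
\Newt\Big(\sum_m c_m\bL_m\Big)=\operatorname{conv}\bigcup_{c_m\neq0}\Newt(\bL_m).
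\]
The coefficient of $\bL_m$ at each vertex of $\Newt(\bL_m)$ is $\pm1$.
\end{Thm}

Thus, for any convex set $\Pi$, the elements of $\U$ with exponents in $\Pi$ are spanned by a subset of $\bL$. We obtain the following consequences.

\begin{Cor}\label{cor:lie}
Take a seed from any family in \cite[Theorem 1.1]{Q}, and give it arbitrary frozen rows and a compatible quantization. Then $\bU$ has the common triangular basis. If the Cartan matrix is symmetric, $(\bU,\bL\cap\bU)$ is quasi-categorified by the same category as $(\U,\bL)$.
\end{Cor}

\begin{Cor}\label{cor:theta}
Let $t$ be as in Theorem \ref{thm:main}. Then $\bL_m$ has the smallest Newton polytope among the $m$-pointed elements of $\U$. This polytope equals that of the classical theta function $\vartheta_m$. In particular, the two bases define the same dominant tropical points.
\end{Cor}

The last assertion is the part of the conjecture in \cite[Remark 2.18]{Q} that compares triangular and theta bases.

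\begin{Eg}
Let $B=\left(\begin{smallmatrix}0&3\\-3&0\end{smallmatrix}\right)$, and add a frozen row $(r,-s)$ with $r,s>0$ and $r^2-3rs+s^2<0$. The quiver is an oriented triangle. A mutation replaces $s$ by $3r-s$, or $r$ by $3s-r$. This preserves the quadratic form and keeps the triangle oriented. So the frozen vertex cannot be optimized. Such rows fill an open cone that the $g$-vector fan misses, and the criteria of \cite{Q,FL} do not apply. Theorem \ref{thm:main} does.
\end{Eg}

\begin{Rem}
We do not know whether Theorem \ref{thm:main} holds for injective-reachable skew-symmetrizable matrices that are not foldable. We also leave open the part of \cite[Remark 2.18]{Q} concerning generic bases.
\end{Rem}

\subsection{Strategy}

It suffices to show that, for a generic linear function on exponents, the basis elements have distinct leading exponents. The earlier criteria reduce this to the pointedness of $\bL$ in a suitable seed. In general no such seed exists, and we argue as follows.
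\begin{enumerate}
\item From moduli spaces of framed quiver representations, we construct simple modules $V(g)$ for a family of raising and lowering operators.
\item Raising operators commute with lowering operators up to shorter words. This implies that $V(g)$ is determined by its extremal weight in any generic direction.
\item The decomposition theorem shows that the characters of the $V(g)$ are the triangular basis elements. In the skew-symmetrizable case, we replace dimensions by traces of a quiver automorphism.
\end{enumerate}

\begin{Rem}
Steps (1) and (3) adapt the method of Ginzburg and Nakajima \cite{CG,N01}, which was applied to acyclic cluster algebras in \cite{N11,KQ}. Our quivers may have oriented cycles, and this produces additional strata that must be discarded. The operators are given by the shuffle formulas of cohomological Hall algebras \cite{KS}. Their relations are those of shifted quiver Yangians \cite{GLY} with all parameters zero, and the Clifford action for one vertex appears in \cite{X}. Step (2) is a variant of the usual highest weight argument. Extremal weight spaces of simple quiver Hecke modules play a similar role in \cite{TW}. Taking traces of automorphisms follows Lusztig \cite{Lu}.
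\end{Rem}

\subsection{Contents}

Section \ref{sec:pre} collects preliminaries. In Section \ref{sec:op}, we use cluster operations to reduce to seeds obtained by folding a quiver. Section \ref{sec:mod} constructs the modules $V(g)$ and studies their extremal vectors. Section \ref{sec:char} identifies their characters. The results stated above are proved in Section \ref{sec:app}.

\subsection{Convention}

We set $\kk=\Z[q^{\pm1/2}]$, $v=q^{-1/2}$ and $[a]_+=\max(a,0)$. Varieties, sheaves and cohomology are taken over $\C$. The symbol $\Res$ denotes the coefficient of $u^{-1}$ in the expansion at $u=\infty$. If $\sigma$ acts on a finite-dimensional graded space $W=\bigoplus W^j$, we put $\tr_vW=\sum_j\tr(\sigma|W^j)\,v^{-j}$.

\section{Preliminaries}\label{sec:pre}

\subsection{Basics of cluster algebras}

A quantum seed $t$ has vertices $I=\Iu\sqcup\If$, an $I\times\Iu$ integer matrix $\tB=(b_{ik})$ with unfrozen part $B$, and an integral skew-symmetric form $\lambda$ on $M=\Z^I$. Write $f_i$ and $e_k$ for the unit vectors of $M$ and $\Z^{\Iu}$. Compatibility means that
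\[
\lambda(f_i,\tB e_k)=-\delta_{ik}d_k,\qquad d_k\in\Z_{>0}.
\]
It follows that $\tB$ has full rank and that $d_ib_{ik}=-d_kb_{ki}$ on $\Iu$.

The Laurent polynomial ring $\kk[M]$ has a commutative product, written by juxtaposition, and the twisted product $x^m*x^{m'}=q^{\lambda(m,m')/2}x^{m+m'}$. The bar involution inverts $v$ and fixes each $x^m$. Put $y^n=x^{\tB n}$. An element is \emph{$m$-pointed}, of degree $m$, if it has the form $x^m\sum_{n\in\N^{\Iu}}c_ny^n$ with $c_0=1$. Square brackets denote the rescaling of a product that makes it pointed. For $\alpha\in\N^{\Iu}$, we have
\begin{equation}\label{eq:mult}
\Big[x^\alpha*x^m\sum c_ny^n\Big]=x^{\alpha+m}\sum v^{\sum_kd_k\alpha_kn_k}c_ny^n .
\end{equation}

The upper cluster algebra $\U$ consists of the elements that are Laurent in all seeds. By \cite[Theorem 5.1]{BZ}, it suffices to test $t$ and the adjacent seeds $\mu_kt$. The subalgebra $\bU$ consists of those elements whose exponents in $t$ have nonnegative frozen coordinates, see \cite[Section 2.4]{Q}.

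The seed $t$ is \emph{injective-reachable} if there is a seed $t[1]$ whose unfrozen variables have degrees $-f_k$ in $t$, up to frozen coordinates. A mutation sequence from $t$ to $t[1]$ is a \emph{green to red sequence}. For $\beta\in\N^{\Iu}$, let $\mathbf I^\beta$ be the localized cluster monomial of $t[1]$ of degree $-\beta$.

\subsection{Triangular bases}

A $\kk$-basis $\bL=\{\bL_m\mid m\in M\}$ of $\U$ is \emph{triangular} in $t$ if each $\bL_m$ is $m$-pointed and bar-invariant, $\bL$ contains the localized cluster monomials of $t$ and $t[1]$, and
\begin{equation}\label{eq:tri}
[x_i*\bL_m]\in\bL_{m+f_i}+\sum_{0\neq n\in\N^{\Iu}}v\Z[v]\,\bL_{m+\tB n}\qquad(i\in I).
\end{equation}
It is the \emph{common triangular basis} if it is triangular in all seeds.

\begin{Thm}[\cite{FL}; \cite{Q} for the seeds from Lie theory]
If $t$ is injective-reachable, then $\U(t)$ has the common triangular basis.
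\end{Thm}

Multiplication by frozen monomials permutes $\bL$. So we can write
\begin{equation}\label{eq:ell}
\bL_m=x^m\sum_n\ell_{g,n}y^n,\qquad g=m|_{\Iu}.
\end{equation}

\subsection{Valuations and Newton polytopes}

For a linear map $\nu:M\to\R$ and $0\ne z\in\kk[M]$, let $\nu(z)$ be the minimum of $\nu$ on $\Newt(z)$. This extends to a valuation of the skew field of fractions. Call $\nu$ \emph{generic} if it is injective. The minimum is then attained at one exponent, the \emph{leading exponent}, whose coefficient is the \emph{leading coefficient}. Generic maps are dense, so their values on $z$ determine $\Newt(z)$.

\begin{Lem}\label{lem:val}
(1) All seeds of $\U$ give the same set of generic valuations. For such a valuation, the leading coefficient of $0\ne z\in\U$ is independent of the seed up to a power of $v$.

(2) If $z\in\U$ and $\Newt(z)\subset\Newt(u)$ for a localized cluster monomial $u$, then $z\in\kk u$.
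\end{Lem}

\begin{proof}
(1) Let $\nu$ be generic in $t$. The variables of $\mu_kt$ have leading coefficient $1$. Their leading exponents are the $f_i$ with $i\ne k$ and one of the two vectors $-f_k+\sum_i[\pm b_{ik}]_+f_i$. These form a basis of $M$. So $\nu$ takes distinct values on the Laurent monomials of $\mu_kt$, and their leading coefficients are powers of $v$. Both claims follow.

(2) The inclusion says that $\nu(z)\ge\nu(u)$ for all generic $\nu$. By (1), it also holds in a seed in which $u$ is a monomial.
\end{proof}

\subsection{Folding}

Let $Q$ be a quiver without loops or $2$-cycles, with vertex set $Q_0$ and with $a_{ij}$ arrows $i\to j$. Put $B_Q=(a_{ij}-a_{ji})$. Let $\sigma$ be an automorphism of $Q$. The pair $(Q,\sigma)$ is \emph{admissible} if no arrow joins two vertices of the same orbit, and all arrows between two given orbits point the same way.

In this case, let $\Iu$ be the set of orbits and $d_k$ the size of the orbit $k$. We identify $\Z^{\Iu}$ with the $\sigma$-invariant vectors of $\Z^{Q_0}$, and let $B$ be the restriction of $B_Q$ to them. Thus $b_{ik}=\sum_{\tilde k\in k}(B_Q)_{\tilde\imath\tilde k}$ for any $\tilde\imath\in i$. We call $(B,d)$ the \emph{folding} of $(Q,\sigma)$. The dot product of $\Z^{Q_0}$ restricts to
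\begin{equation}\label{eq:dot}
\alpha\cdot n=\sum_{k\in\Iu}d_k\alpha_kn_k .
\end{equation}
The mutations at the vertices of an orbit $k$ commute. Their product is an \emph{orbit mutation}, and it induces $\mu_k$ on $B$.

\begin{Def}\label{def:fold}
A pair $(B,d)$ is \emph{folded} if it is the folding of some $(Q,\sigma)$, and $Q$ has a green to red sequence of orbit mutations along which all quivers are admissible. A matrix is \emph{foldable} if it is a principal submatrix of a matrix mutation equivalent to $B$, for some folded pair $(B,d)$.
\end{Def}

A reader interested only in skew-symmetric matrices may take $\sigma=1$ and $d_k=1$ in Sections \ref{sec:mod} and \ref{sec:char}.

\begin{Lem}\label{lem:fold}
Let $t$ be a quantum seed with $(B,d)$ folded. Then $t$ is injective-reachable. Take $\beta,n\in\N^{\Iu}$, and let $\Phi_\beta$ be the classical $F$-polynomial of the cluster monomial of degree $-\beta$ for $Q$. If $n\in\Newt(\Phi_\beta)$, then $-\beta+\tB n\in\Newt(\mathbf I^\beta)$.
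\end{Lem}

\begin{proof}
Use classical seeds with principal coefficients for $Q$ and for $B$. By the sign coherence of $c$-vectors \cite{DWZ}, the extended quivers along the given sequence are admissible too. So they fold to the extended matrices for $B$.

At each step, let $u_i$ and $\tilde u_{\tilde\imath}$ be the variables for $B$ and for $Q$. Let $\nu$ be a $\sigma$-invariant linear function on the exponents for $Q$, and restrict it to the exponents for $B$. We claim that $\nu(u_i)=\sum_{\tilde\imath\in i}\nu(\tilde u_{\tilde\imath})$. This holds initially. All variables are subtraction-free in the initial ones. So an exchange relation, with current matrix $(\tilde b_{\tilde\imath\tilde k})$, gives
\[
\nu(\tilde u_{\tilde k})+\nu(\tilde u'_{\tilde k})=\min_\pm\sum_{\tilde\imath}[\pm\tilde b_{\tilde\imath\tilde k}]_+\,\nu(\tilde u_{\tilde\imath}).
\]
By invariance, the same sign attains the minimum for all $\tilde k\in k$. Summing over $\tilde k\in k$ gives the corresponding relation for $B$, which proves the claim.

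Hence $\Newt(u_k)$ is the image of $\Newt(\prod_{\tilde k\in k}\tilde u_{\tilde k})$ under averaging over $\sigma$. In particular, these two pointed elements have the same degree, so the folded sequence is green to red for $B$. Since $n$ is invariant, it lies in the Newton polytope of the classical $F$-polynomial of $\mathbf I^\beta$. That polynomial is the specialization of the quantum one at $v=1$, and the last assertion follows.
\end{proof}

\section{Cluster operations}\label{sec:op}

\begin{Def}
An injective-reachable quantum seed is \emph{separated} if, for every generic $\nu$, the elements of $\bL$ have distinct leading exponents and leading coefficients $\pm1$.
\end{Def}

For an injective linear map $\theta:\Z^{\Iu}\to\R$, let $n_\theta(g)$ minimize $\theta$ on $\{n\mid\ell_{g,n}\ne0\}$. These $\theta$ are exactly the maps $\nu\circ\tB$ with $\nu$ generic. The leading exponent of $\bL_m$ is $m+\tB n_\theta(g)$, and the frozen coordinates of $m$ can be chosen freely. Therefore a seed is separated if and only if, for every such $\theta$,
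\begin{equation}\label{eq:sep}
g\longmapsto g+Bn_\theta(g)\ \text{ is injective on }\Z^{\Iu},\quad\text{and}\quad\ell_{g,n_\theta(g)}=\pm1\ \text{ for all }g.
\end{equation}

\begin{Lem}\label{lem:op}
The following operations preserve separated seeds:
\begin{enumerate}
\item mutation;
\item freezing a subset $F\subset\Iu$;
\item changing the frozen rows and $\lambda$, while keeping $B$ and multiplying $d$ by a positive rational number.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) This follows from Lemma \ref{lem:val}(1) and bar-invariance.

(2) By \cite[Theorem 3.17]{Q}, the new common triangular basis is obtained by setting $y_k=0$ for $k\in F$ in \eqref{eq:ell}. Put $h=-\sum_{k\in F}\lambda(f_k,\cdot)$, so that $h(\tB n)=\sum_{k\in F}d_kn_k$. The new basis element of degree $m$ is then the part of $\bL_m$ on which $h$ is minimal. Its leading term for $\nu$ is the leading term of $\bL_m$ for $h+\epsilon\nu$, whenever $\epsilon>0$ is small. The map $h+\epsilon\nu$ is generic for all but countably many $\epsilon$. Given two degrees, we choose one such $\epsilon$ that is small enough for both.

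(3) By \cite[Proposition 4.18]{Q}, the $\ell_{g,n}$ change only by replacing $v$ with a positive power of $v$. So \eqref{eq:sep} is unaffected.
\end{proof}

\begin{Prop}\label{prop:reduce}
Suppose that all quantum seeds with $(B,d)$ folded are separated. Then so are all seeds in Theorem \ref{thm:main}.
\end{Prop}

\begin{proof}
Folded pairs are closed under direct sums. They are also closed under multiplying $d$ by an integer $r>0$: take $r$ copies of the quiver and permute them cyclically, applying $\sigma$ on returning to the first copy.

Let $t$ be given, with $B$ a principal submatrix of a mutation of $B'$, and $(B',d')$ folded. On each connected component of $B$, the symmetrizers $d$ and $d'$ are proportional. Take one suitably rescaled copy of $(B',d')$ for each component. Their direct sum is a folded pair from which $(B,rd)$ arises by mutation and restriction, for some integer $r>0$. This folded pair belongs to a quantum seed with principal coefficients. Now apply the three parts of Lemma \ref{lem:op} in turn.
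\end{proof}

\section{Modules associated with framed quivers}\label{sec:mod}

Fix a quiver $Q$ without loops or $2$-cycles. In this section, vectors lie in $\Z^{Q_0}$ and $e_k$ is the unit vector at $k\in Q_0$. Let $\chi(n,n')=\sum_in_in_i'-\sum_{i,j}a_{ij}n_in_j'$ be the Euler form. Then
\begin{equation}\label{eq:euler}
\chi(n,e_k)-\chi(e_k,n)=(B_Qn)_k .
\end{equation}

\subsection{Framed moduli spaces}

For $\alpha,\beta\in\N^{Q_0}$, form $Q(\alpha,\beta)$ by adding a vertex $\infty$, with $\beta_i$ arrows $\infty\to i$ and $\alpha_i$ arrows $i\to\infty$. Write $S_i$ for the simple representation at a vertex $i$. Consider the representations $N$ with $N_\infty=\C$ and $N_i=\C^{n_i}$, under the action of $GL_n=\prod GL_{n_i}$.

Let $Z_n=Z_n(\alpha,\beta)$ be the affine quotient. Its points are the semisimple representations, and we denote by $0$ the point at which all arrows vanish. Let $X_n=X_n(\alpha,\beta)$ be the quotient of the open set of representations generated by $N_\infty$. This is the GIT quotient for the determinant character \cite{Ki,ER}. It is empty or smooth of dimension
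\[
D_n=(\alpha+\beta)\cdot n-\chi(n,n),
\]
and the map $\pi:X_n\to Z_n$ is projective. Let $\cN_i$ be the tautological bundles on $X_n$, with Chern roots $z_{i,1},\dots,z_{i,n_i}$. Put $K_n=R\pi_*\C[D_n]$, and place $H^j(X_n)$ in degree $j-D_n$.

\begin{Def}
Let $V_n(\alpha,\beta)$ be the image of $H_c^*(X_n)\to H^*(X_n)$, and put $V(\alpha,\beta)=\bigoplus_nV_n(\alpha,\beta)$. The variety $X_0$ is a point, and we write $1\in V_0(\alpha,\beta)$ for its unit class.
\end{Def}

For a constructible complex $K$, let $\pt(K)$ be the image of the cohomology of its costalk at $0$ in the cohomology of its stalk at $0$. This is an additive functor. It kills every simple perverse sheaf other than the skyscraper at $0$, since the costalk then lies in positive degrees and the stalk in negative degrees. Scaling all arrows contracts $Z_n$ to $0$. So the costalk and the stalk of $K_n$ have cohomology $H_c^*(X_n)$ and $H^*(X_n)$, and
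\begin{equation}\label{eq:pt}
V_n(\alpha,\beta)=\pt(K_n).
\end{equation}

\subsection{Raising and lowering operators}

For $k\in Q_0$, let $C_{n,k}$ parametrize pairs $(N,L)$, where $N\in X_{n+e_k}$ and $L\subset N_k$ is a line killed by all arrows starting at $k$. We have maps
\[
X_n\xleftarrow{\ \rho_-\ }C_{n,k}\xrightarrow{\ \rho_+\ }X_{n+e_k},\qquad \rho_-(N,L)=N/L,\quad\rho_+(N,L)=N .
\]

On $X_n$, the map $\C^{\beta_k}\oplus\bigoplus_j\cN_j^{a_{jk}}\to\cN_k$ is surjective. Its kernel $\mathcal K$ has rank $\beta_k-\chi(n,e_k)$. To recover $N$ from $N/L$ is to choose a hyperplane of $\mathcal K$, and $L$ is the quotient. So $\rho_-$ is the projective bundle of rank one quotients of $\mathcal K$.

On the other side, $C_{n,k}$ lies in the bundle of lines of $\cN_k$ over $X_{n+e_k}$. It is the zero locus of a section of $L^\vee\otimes(\C^{\alpha_k}\oplus\bigoplus_j\cN_j^{a_{kj}})$. The section is transverse, because it is a surjective linear function of the arrows starting at $k$. In particular, both $\rho_\pm$ are proper.

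Put $u=c_1(L)$. For $r\ge0$, define
\[
E_{k,r}=(-1)^{\alpha_k}\rho_{+*}\,u^r\rho_-^*,\qquad F_{k,r}=\rho_{-*}\,u^r\rho_+^* .
\]
For $r\geq1$, let $P_{k,r}$ be multiplication by $\sum_tz_{k,t}^r$. These operators act on $\bigoplus H^*(X_n)$ and on $\bigoplus H_c^*(X_n)$, compatibly with the map between them. So they act on $V(\alpha,\beta)$.

Let $\phi$ be a polynomial in the Chern roots, symmetric in those of each bundle. The two descriptions of $C_{n,k}$ and the pushforward formulas for projective bundles give
\begin{align}
E_{k,r}\phi&=\sum_sz_{k,s}^{\,r+\alpha_k}\,\frac{\prod_{j,t}(z_{j,t}-z_{k,s})^{a_{kj}}}{\prod_{t\ne s}(z_{k,t}-z_{k,s})}\;\phi(z\setminus z_{k,s}),\label{eq:E}\\
F_{k,r}\phi&=\Res\ u^{\,r-\beta_k}\,\frac{\prod_t(u-z_{k,t})}{\prod_{j,t}(u-z_{j,t})^{a_{jk}}}\;\phi(z\cup u).\label{eq:F}
\end{align}
Here $z$ denotes the Chern roots on the target. In \eqref{eq:F}, $u$ is inserted as an additional root at $k$.

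\begin{Lem}\label{lem:rel}
Put $g=\alpha-\beta$ and $m=g+B_Qn$. The following hold on polynomials in the Chern classes on $X_n$.
\begin{enumerate}
\item $[P_{i,r},E_{k,s}]=\delta_{ik}E_{k,r+s}$ and $[P_{i,r},F_{k,s}]=-\delta_{ik}F_{k,r+s}$.
\item We have
\[
[F_{l,s},E_{k,r}]=\delta_{kl}\,(-1)^{\chi(e_k,n)}\Res\ u^{\,r+s+m_k}\exp\Big(-\sum_j\sum_{t\ge1}(B_Q)_{kj}\frac{P_{j,t}}{t\,u^t}\Big).
\]
\item For fixed $k$, the $E_{k,r}$ anticommute, and so do the $F_{k,r}$. If $k\ne l$ are not joined by an arrow, then $[E_{k,r},E_{l,s}]=[F_{k,r},F_{l,s}]=0$.
\item $E_{k,r}$ has degree $2r+1+m_k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is immediate from \eqref{eq:E} and \eqref{eq:F}. For (3), exchanging two removed roots, or two inserted roots, at the same vertex changes the sign of their difference. At two distinct vertices not joined by an arrow, no factor involves both roots.

For (2), expand $F_{l,s}E_{k,r}\phi$. Take a term in which the removed root $z_{k,t}$ is not the inserted root $u$. Compared with the corresponding term of $E_{k,r}F_{l,s}\phi$, it has the extra factor $(u-z_{k,t})^{a_{kl}-\delta_{kl}}$ from \eqref{eq:E}, and the inverse factor from \eqref{eq:F}. So these terms cancel. If $k=l$, there remains the term in which $u$ is removed. It equals
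\[
(-1)^{\chi(e_k,n)}\,\phi\cdot\Res\ u^{\,r+s+g_k}\prod_{j,t}(u-z_{j,t})^{a_{kj}-a_{jk}},
\]
which is the stated expression.

Finally, $E_{k,r}$ has degree $2r+D_{n+e_k}+D_n-2\dim C_{n,k}$, and $\dim C_{n,k}=D_n+\beta_k-\chi(n,e_k)-1$. So (4) follows from \eqref{eq:euler}.
\end{proof}

\begin{Prop}\label{prop:simple}
(1) The space $V(\alpha,\beta)$ is spanned by the words in the $E_{k,r}$ applied to $1$. In particular, it consists of polynomials in the Chern classes.

(2) Every nonzero vector of $V_n(\alpha,\beta)$ is sent to a nonzero multiple of $1$ by some word in the $F_{k,r}$. Hence it generates $V(\alpha,\beta)$.

(3) Up to a unique isomorphism preserving $1$ and the operators, $V(\alpha,\beta)$ depends only on $g=\alpha-\beta$. This isomorphism preserves degrees.
\end{Prop}

\begin{proof}
Take $n\ne0$ and a class $\xi\in H^*(X_n)$ killed by all $F_{k,r}$. We claim that $\xi=0$. Since $\rho_-$ is a projective bundle, $\rho_+^*\xi=0$ on each $C_{n-e_k,k}$. Let $Y=\pi^{-1}(0)$. The contraction gives $H^*(X_n)\simeq H^*(Y)$. As $X_n$ is smooth and $Y$ is projective, this cohomology is pure.

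The composition factors of any $N\in Y$ are vertex simples. The simple $S_\infty$ is not a subrepresentation of $N$, since $N_\infty$ generates $N$. So $N$ contains some $S_k$ with $k\in Q_0$. Therefore $\bigsqcup_k\rho_+^{-1}(Y)\to Y$ is a surjection of projective varieties. The kernel of the pullback on $H^j(Y)$ has weights less than $j$ by \cite[Section 8.2]{De}, so it is zero. This proves the claim, and the first assertion of (2) follows by induction on $n$.

Under Poincar\'e duality, the transpose of $F_{k,r}$ is $\pm E_{k,r}$ acting on $H_c^*$. So the claim shows that $H_c^*(X_n)$ is spanned by the images of the $E_{k,r}$ for $n\ne0$. This gives (1) and the rest of (2).

By (2), a combination of $E$-words applied to $1$ vanishes exactly when every $F$-word that brings it back to $V_0$ kills it. These numbers are computed from Lemma \ref{lem:rel}(1)(2) and the equations $F_{k,r}1=P_{k,r}1=0$. They depend only on $g$, and so do the degrees, by Lemma \ref{lem:rel}(4). This proves (3).
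\end{proof}

From now on, we write $V(g)=\bigoplus V_n(g)$ for this module.

\subsection{Extremal vectors}

The next statement is the reason why leading exponents are distinct.

\begin{Thm}\label{thm:extremal}
Let $\theta:\Z^{Q_0}\to\R$ be linear and nonzero on every nonzero vector of $\N^{Q_0}$. Suppose that $V(g)$ is finite-dimensional, and let $V^\theta(g)$ be the sum of its nonzero components $V_n(g)$ with $\theta(n)$ minimal.

Then $V^\theta(g)$ is a line. If it is the component $V_n(g)$, then $g$ is determined by $\theta$ and $m=g+B_Qn$.
\end{Thm}

\begin{proof}
Choose a nonzero component $V_n(g)\subset V^\theta(g)$. The $P_{i,r}$ preserve it and raise degrees, so they all kill some nonzero $w\in V_n(g)$. Multiply each $E_{k,r}$ by the constant $(-1)^{\chi(e_k,n)}$. On $V_{n+\gamma}(g)$, the relations (1) and (2) of Lemma \ref{lem:rel} then depend only on $m$ and $\gamma$.

Let $A$ be a word in the operators $E$, $F$, $P$. Its \emph{weight} is $\gamma_+-\gamma_-$, where $\gamma_+,\gamma_-\in\N^{Q_0}$ count its letters $E$ and $F$. We claim that if $\theta(\gamma_+)=\theta(\gamma_-)$, then
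\begin{equation}\label{eq:scalar}
Aw=c(A)\,w,
\end{equation}
where the scalar $c(A)$ depends only on $A$, $\theta$ and $m$.

We use induction on the number of letters $E$ and $F$. By relation (1), we can move the letters $P$ to the right, where they kill $w$. So we may assume that $A$ has no letter $P$, and that it is not empty. By the hypothesis on $\theta$, the common value $\theta(\gamma_+)=\theta(\gamma_-)$ is nonzero. Let $A_E$ and $A_F$ be the subwords formed by the letters $E$ and by the letters $F$. By relation (2), $A$ equals both $A_FA_E$ and $A_EA_F$, modulo words of the same weight with fewer letters $E$ and $F$. If $\theta(\gamma_+)<0$, then $A_Ew=0$ by the minimality of $\theta(n)$. If $\theta(\gamma_-)>0$, then $A_Fw=0$ for the same reason. In both cases only the shorter words remain, and \eqref{eq:scalar} follows.

By Proposition \ref{prop:simple}(2), $w$ generates $V(g)$. So \eqref{eq:scalar} shows that $V^\theta(g)=\C w$. Every nonzero vector $Aw$ also generates $V(g)$. Hence $V_{n+\gamma}(g)\ne0$ if and only if $c(A'A)\ne0$ for some words $A$ and $A'$ of weights $\gamma$ and $-\gamma$. Thus $\theta$ and $m$ determine the set of such $\gamma$. Its coordinatewise smallest element is $-n$. So they determine $n$, and $g=m-B_Qn$.
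\end{proof}

\section{Characters and triangular bases}\label{sec:char}

Let $t$ be a quantum seed with $(B,d)$ folded, and fix $(Q,\sigma)$ as in Definition \ref{def:fold}. For $g\in\Z^{\Iu}$, write $g=\alpha-\beta$ with $\alpha,\beta\in\N^{\Iu}$. Then $\sigma$ extends to $Q(\alpha,\beta)$ and acts on $V(g)$ by permuting the Chern classes. It fixes $1$ and conjugates $E_{k,r}$ to $E_{\sigma k,r}$. So this action depends only on $g$.

For $n\in\N^{\Iu}$, put
\[
c_{g,n}=\tr_vV_n(g).
\]
The space $V_n(g)$ and the action of $\sigma$ are defined over $\Q$. Poincar\'e duality induces a perfect $\sigma$-invariant pairing between its parts of degrees $j$ and $-j$. Hence $c_{g,n}$ is a bar-invariant element of $\kk$, and $c_{g,0}=1$. We will show that $c_{g,n}=\ell_{g,n}$.

\subsection{Triangularity}

\begin{Prop}\label{prop:tri}
Let $\alpha,\beta\in\N^{\Iu}$ and $g=\alpha-\beta$. There are polynomials $p_{n'}$ for $n'\in\N^{\Iu}$, with $p_0=1$ and $p_{n'}\in v\Z[v]$ for $n'\ne0$, such that
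\begin{equation}\label{eq:KL}
v^{\alpha\cdot n}c_{-\beta,n}=\sum_{n'\le n}p_{n'}\,c_{g+Bn',\,n-n'}\qquad(n\in\N^{\Iu}).
\end{equation}
Moreover, for every $n\in\N^{Q_0}$, $V_n(g)\neq0$ implies $V_n(-\beta)\ne0$.
\end{Prop}

\begin{proof}
Let $n\in\N^{Q_0}$. By the decomposition theorem \cite{BBD}, $K_n$ is a direct sum of shifted simple perverse sheaves.

(i) \emph{Strata.} Let $Z_n^s\subset Z_n$ be the open set of simple representations. Let $Z_n^0=Z_n(0,0)=Z_n(0,\beta)$ parametrize the semisimple representations of $Q$. Stratify $Z_n$ by the dimension vectors and multiplicities of the simple summands. The strata are smooth and irreducible \cite{LP}. The direct sum map
\[
s:Z_{n'}\times Z^0_{n-n'}\longrightarrow Z_n
\]
is finite \cite{MR}. Each stratum is the isomorphic image of $Z^s_{n'}\times T$, for some $n'\le n$ and some stratum $T$ of $Z^0_{n-n'}$. Call it \emph{principal} if $T=\{0\}$. In all other cases $\dim T>0$, since scaling the arrows preserves $T$ and fixes only the point $0$.

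We use Luna's slice theorem in its form for quivers, see \cite{LP,ER}. Near a point $z\in Z_n$, the map $\pi$ is \'etale locally isomorphic to the analogous map for the $\Ext$-quiver of the simple summands of $z$, near its origin. The scalar parts of the loops of this quiver split off as an affine factor, which corresponds to the stratum of $z$. So $\pi$ is locally a product along each stratum. It follows that every simple summand of $K_n$ is the intersection complex of an irreducible local system on a stratum.

(ii) \emph{Principal strata.} Let $z=N'\oplus\bigoplus_iS_i^{n_i-n_i'}$ with $N'\in Z^s_{n'}$. Its $\Ext$-quiver is $Q(\alpha',\beta')$ with $D_{n'}$ loops at $\infty$, where
\[
\alpha_i'=\dim\Ext^1(S_i,N')=\alpha_i-\chi(e_i,n'),\qquad\beta_i'=\dim\Ext^1(N',S_i)=\beta_i-\chi(n',e_i).
\]
By \eqref{eq:euler}, $\alpha'-\beta'=g+B_Qn'$. So the summands of $K_n$ belonging to this stratum come from a graded local system $\mathcal W$ with fiber
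\[
V_{n-n'}(g+B_Qn')\subset H^*(\pi^{-1}(z)).
\]
The stabilizer of $z$ is $GL_{n-n'}\subset GL_n$. Hence, on $\pi^{-1}(z)$, the bundle $\cN_i$ is the sum of the tautological bundle of the local model and a trivial bundle. By Proposition \ref{prop:simple}(1), the fiber of $\mathcal W$ consists of restrictions of polynomials in the Chern classes of the $\cN_i$. These classes are defined on all of $X_n$. Therefore $\mathcal W$ is constant, and the stratum contributes
\begin{equation}\label{eq:summand}
\IC(Z_{n'})\otimes V_{n-n'}(g+B_Qn')
\end{equation}
to $K_n$. Here we view $Z_{n'}$ as a closed subset of $Z_n$ through $s$. If $n$ and $n'$ are invariant, $\sigma$ acts on the sections of $\mathcal W$ by permuting the Chern classes. This is its action on $V_{n-n'}(g+Bn')$.

(iii) \emph{Restriction.} Let $\iota:Z_n^0\hookrightarrow Z_n$ be the locus where all cycles through $\infty$ act by zero. A representation generated by $N_\infty$ lies over this locus exactly when its arrows to $\infty$ vanish. So $\pi^{-1}(Z_n^0)=X_n(0,\beta)$. By proper base change, $\iota^*K_n$ is the complex $K_n$ for $(0,\beta)$, shifted by $\alpha\cdot n$. It is semisimple, and by \eqref{eq:pt},
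\begin{equation}\label{eq:res}
\pt(\iota^*K_n)=V_n(-\beta)[\alpha\cdot n].
\end{equation}
The summand \eqref{eq:summand} with $n'=0$ contributes $V_n(g)$ to this space. This proves the last assertion of the proposition.

(iv) \emph{The other strata contribute nothing to \eqref{eq:res}.} An irreducible local system on $Z^s_{n'}\times T$ is an external product. Since $s$ is finite, the corresponding summand of $K_n$ is a shift of $s_*(A\boxtimes A')$. Here $A$ and $A'$ are simple perverse sheaves, and $A'$ has support $\overline T$. As $s^{-1}(Z_n^0)=Z^0_{n'}\times Z^0_{n-n'}$, we have
\[
\iota^*s_*(A\boxtimes A')=s_*(\iota^*A\boxtimes A').
\]
This complex is semisimple, being a shifted summand of $\iota^*K_n$. A finite pushforward of a simple perverse sheaf is a sum of simple perverse sheaves with supports of the same dimension. So all simple constituents of this complex have supports of dimension at least $\dim T$. If $T\ne\{0\}$, it is therefore killed by $\pt$.

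(v) \emph{Traces.} Now let $n$ be invariant. Choose an isomorphism $K_n\simeq\bigoplus_j{}^pH^j(K_n)[-j]$ inducing the identity on perverse cohomology. Its average over the finite group generated by $\sigma$ has the same property, so we may take it equivariant. The automorphism $\sigma$ permutes the summands \eqref{eq:summand}, and only those with invariant $n'$ contribute to the trace on \eqref{eq:res}. This gives \eqref{eq:KL}, with
\[
p_{n'}=\tr_v\pt\big(\iota^*\IC(Z_{n'})\big)
\]
if $Z^s_{n'}\neq\emptyset$, and $p_{n'}=0$ otherwise. These polynomials do not depend on $n$, and $p_0=1$. The space on the right is defined over $\Q$ and lies in the stalk of $\IC(Z_{n'})$ at $0$. For $n'\ne0$ we have $\dim Z_{n'}>0$, so this stalk lies in negative degrees. Hence $p_{n'}\in v\Z[v]$.
\end{proof}

\subsection{Supports}

Choose a non-degenerate potential $W$ on $Q$. Since $Q$ has a green to red sequence, the completed Jacobian algebra is finite-dimensional. Let $P^\beta$ be its projective module with top $\bigoplus S_i^{\beta_i}$. The coefficient of $y^n$ in the polynomial $\Phi_\beta$ of Lemma \ref{lem:fold} is the Euler characteristic of the variety of $n$-dimensional quotients of $P^\beta$. For these facts, see \cite{DWZ,Pl}, where they appear in dual form.

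\begin{Lem}\label{lem:supp}
Let $\beta\in\N^{\Iu}$ and $n\in\N^{Q_0}$. If $V_n(-\beta)\ne0$, then $n\in\Newt(\Phi_\beta)$. Consequently, $V(g)$ is finite-dimensional for all $g\in\Z^{\Iu}$.
\end{Lem}

\begin{proof}
Let $W'$ be the part of $W$ formed by the cycles of length at most $1+\sum n_i$. On nilpotent representations of dimension $n$, the cyclic derivatives of $W$ and $W'$ agree. The trace of $W'$ is a function $w$ on $Z_n^0$ with $w(0)=0$.

By \eqref{eq:pt}, the complex $K_n$ for $(0,\beta)$ has a shifted skyscraper at $0$ as a summand. So its vanishing cycles for $w$ have a nonzero stalk at $0$. Vanishing cycles commute with proper pushforward. Therefore $w\circ\pi$ has a critical point in $\pi^{-1}(0)$. Such a point is a nilpotent representation of $Q$ that satisfies the Jacobian relations and is generated by the framing. So it is an $n$-dimensional quotient of $P^\beta$.

It remains to see that $\Newt(\Phi_\beta)$ contains the dimension vectors of all quotients, as shown in \cite{Fei}. For an injective linear function on dimension vectors, the submodule on which it is maximal is unique. Indeed, the sum and the intersection of two such submodules also attain the maximum, so they have the same dimension vector. Thus every vertex of the convex hull of the dimension vectors of quotients occurs in $\Phi_\beta$, with coefficient $1$.

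Finite dimensionality now follows from the last assertion of Proposition \ref{prop:tri}.
\end{proof}

We can therefore define bar-invariant pointed Laurent polynomials
\[
\bL'_m=x^m\sum_{n\in\N^{\Iu}}c_{g,n}y^n,\qquad m\in M,\quad g=m|_{\Iu}.
\]

\subsection{Mutations}

\begin{Lem}\label{lem:laurent}
Each $\bL'_m$ belongs to $\U$.
\end{Lem}

\begin{proof}
Fix $k\in\Iu$. We show that $\bL'_m$ is Laurent in $\mu_kt$. Group its terms according to the class of $n$ modulo $\Z e_k$. Within one group, the exponent of $x_k$ is constant, because $b_{kk}=0$. If it is nonnegative, the group is Laurent in $\mu_kt$, since $x_k$ is.

Suppose that the exponent is $-p<0$. The $p$-th power of the new variable $x_k'$ is the commutative product of a Laurent monomial with
\begin{equation}\label{eq:binom}
\prod_{r=0}^{p-1}\big(1+v^{d_k(p-1-2r)}y_k\big).
\end{equation}
Monomials not involving $x_k$ commute with $y_k$ for the twisted product. So it suffices to prove that the group is divisible by \eqref{eq:binom}.

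Let $U$ be the sum of the components of $V(g)$ whose indices agree with the given class outside the orbit $k$. Consider the operators $E_{j,r}$ and $F_{j,r}$ on $U$, for $j\in k$ and $0\le r<p$. By Lemma \ref{lem:rel}, those with different $j$ commute. On the component of index $n$,
\[
[F_{j,s},E_{j,r}]=\varepsilon(-1)^{n_j}h_{j,r+s},
\]
where $\varepsilon=\pm1$ is constant on $U$. We have $h_{j,a}=0$ for $a<p-1$ and $h_{j,p-1}=1$. All $h_{j,a}$ are polynomials in the $P_{i,t}$ with $i\notin k$, so they commute with our operators.

Multiply $F_{j,s}$ by $\varepsilon(-1)^{n_j}$, evaluated on its target. The commutator above becomes the anticommutator $\{F_{j,s},E_{j,r}\}=h_{j,r+s}$. The matrix $(h_{j,r+s})_{0\le r,s<p}$ is invertible. After transforming the $F_{j,s}$ by its inverse, we obtain for each $j$ the Clifford algebra with $p$ pairs of generators. These $d_k$ algebras commute, and their tensor product is a matrix algebra. It follows that multiplication gives an isomorphism
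\[
\bigotimes_{j\in k}\Lambda(E_{j,0},\dots,E_{j,p-1})\otimes U_0\xrightarrow{\ \sim\ }U,
\]
where $U_0$ is the common kernel of the $F_{j,s}$ with $j\in k$ and $0\le s<p$.

This isomorphism is equivariant, with $\sigma$ permuting the exterior algebras cyclically and without signs. By Lemma \ref{lem:rel}(4), $E_{j,r}$ has degree $2r+1-p$. So the generating function of the traces on the product of exterior algebras is \eqref{eq:binom}, as required.
\end{proof}

\begin{Thm}\label{thm:char}
We have $\ell_{g,n}=\tr_vV_n(g)$ for all $g\in\Z^{\Iu}$ and $n\in\N^{\Iu}$.
\end{Thm}

\begin{proof}
For $\beta\in\N^{\Iu}$, Lemmas \ref{lem:supp} and \ref{lem:fold} give $\Newt(\bL'_{-\beta})\subset\Newt(\mathbf I^\beta)$. Both elements are $(-\beta)$-pointed. By Lemmas \ref{lem:laurent} and \ref{lem:val}(2), they are equal. So $c_{-\beta,n}=\ell_{-\beta,n}$ for all $n$.

Write $g=\alpha-\beta$. Applying \eqref{eq:tri} and \eqref{eq:mult} repeatedly expands $[x^\alpha*\mathbf I^\beta]$ as $\sum_{n'}p^*_{n'}\bL_{g+\tB n'}$, with $p_0^*=1$ and $p^*_{n'}\in v\Z[v]$ otherwise. Compare coefficients, using \eqref{eq:mult}, \eqref{eq:dot} and \eqref{eq:KL}:
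\[
\sum_{n'\le n}p^*_{n'}\,\ell_{g+Bn',n-n'}=\sum_{n'\le n}p_{n'}\,c_{g+Bn',n-n'}.
\]
We prove that $\ell_{g,n}=c_{g,n}$ and $p^*_n=p_n$ by induction on $n$, for all $\alpha$ and $\beta$ at once. For $n\neq0$, the terms with $n'\ne0,n$ cancel by induction. This leaves $\ell_{g,n}-c_{g,n}=p_n-p_n^*$. The left side is bar-invariant and the right side lies in $v\Z[v]$. So both vanish.
\end{proof}

\begin{Cor}\label{cor:sep}
The seed $t$ is separated.
\end{Cor}

\begin{proof}
Let $\theta:\Z^{\Iu}\to\R$ be injective and linear. Extend it invariantly to $\Z^{Q_0}$, by giving each vertex of the orbit $k$ the value $\theta(e_k)/d_k$. The numbers $\theta(e_k)$ are linearly independent over $\Q$. So the extension is nonzero on every nonzero vector of $\N^{Q_0}$.

By Lemma \ref{lem:supp}, Theorem \ref{thm:extremal} applies to every $V(g)$ with $g\in\Z^{\Iu}$. The line $V^\theta(g)=V_n(g)$ is $\sigma$-stable, so $n$ is invariant. As this line is defined over $\Q$ and $c_{g,n}$ is bar-invariant, we have $c_{g,n}=\pm1$. By Theorem \ref{thm:char}, $n=n_\theta(g)$ and $\ell_{g,n}=\pm1$. Finally, $g+Bn$ determines $g$ by Theorem \ref{thm:extremal}. This is \eqref{eq:sep}.
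\end{proof}

\section{Applications: partial compactifications}\label{sec:app}

\subsection{Newton polytopes and bases}

\begin{proof}[Proof of Theorem \ref{thm:newton}]
By Corollary \ref{cor:sep}, Proposition \ref{prop:reduce} and Lemma \ref{lem:op}(1), every seed of $\U(t)$ is separated. For generic $\nu$, the values $\nu(\bL_m)$ are therefore distinct, and
\[
\nu\Big(\sum c_m\bL_m\Big)=\min_{c_m\ne0}\nu(\bL_m).
\]
This proves the equality of polytopes. Every vertex of $\Newt(\bL_m)$ is the leading exponent for some generic $\nu$, so its coefficient is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $J\subset\If$ index the frozen variables that are not inverted. The algebra in question consists of the $z\in\U$ whose exponents lie in the convex set $\{m\mid m_j\ge0\text{ for }j\in J\}$. By Theorem \ref{thm:newton}, every $\bL_m$ occurring in such a $z$ has its exponents in the same set.
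\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:theta}]
An $m$-pointed element $z\in\U$ contains $\bL_m$ with coefficient $1$. So $\Newt(\bL_m)\subset\Newt(z)$ by Theorem \ref{thm:newton}.

Let $\theta$ be any integer row. Adjoin it to $\tB$ as a new frozen row, and extend $\lambda$ by zero. This gives a quantum seed with the same $(B,d)$. The coefficients of $y^n$ in the triangular basis and in the theta functions are unchanged. By Theorem \ref{thm:main}, the basis elements that are regular along the new divisor span all elements regular along it. By the criterion of \cite{FL} recalled in the introduction, $\bL_m$ and $\vartheta_m$ then have the same order along this divisor. So $\theta$ has the same minimum on the exponents $n$ occurring in $\bL_m$ and in $\vartheta_m$. As $\theta$ is arbitrary, their Newton polytopes agree.
\end{proof}

\begin{Rem}
Suppose that a monoidal category $\mathcal T$ categorifies $(\U,\bL)$. Take the full subcategory of objects whose composition factors have classes in $\bU$. By Theorem \ref{thm:main}, it is closed under tensor products, and it categorifies $(\bU,\bL\cap\bU)$.
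\end{Rem}

\subsection{Cluster algebras from Lie theory}

\begin{Lem}\label{lem:examples}
Injective-reachable skew-symmetric matrices are foldable. So are the matrices $B$ of the families in \cite[Theorem 1.1]{Q}.
\end{Lem}

\begin{proof}
For the first assertion, take $\sigma=1$.

For the second, we use the seeds associated with signed words in \cite[Section 6]{Q}. By \cite[Proposition 6.12 and Section 7]{Q}, each matrix in question is obtained by mutation and restriction from the matrix $B$ of a positive word $\eta$, for some symmetrizable Cartan matrix $C$. The change of sign used for double Bruhat cells amounts to negating the signed word. It thus suffices to show that the matrix of $\eta$ belongs to a folded pair.

By \cite[Section 14.1]{Lu}, there is a symmetric Cartan matrix $\widetilde C$ with an automorphism such that the orbits are the indices of $C$, distinct indices of one orbit are not adjacent, and $C_{ab}=\sum_{\tilde b\in b}\widetilde C_{\tilde a\tilde b}$ for $\tilde a\in a$. Lift a signed word by replacing each letter $\pm a$ with the letters $\pm\tilde a$, $\tilde a\in a$. Each vertex $j$ of type $a$ is replaced by vertices $(j,\tilde a)$.

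By \cite[Lemma 6.3]{Q}, the entry $b_{jk}$ for vertices of types $a$ and $b$ is $\epsilon_{jk}C_{ab}$ if $a\ne b$, and $\epsilon_{jk}$ if $a=b$. Here $\epsilon_{jk}\in\{0,\pm1\}$ depends only on the order and the signs of the letters bounding $j$ and $k$. So the entry of the lifted matrix at $(j,\tilde a)$ and $(k,\tilde b)$ is $\epsilon_{jk}\widetilde C_{\tilde a\tilde b}$ or $\epsilon_{jk}\delta_{\tilde a\tilde b}$, respectively. Hence the quiver of every lifted signed word is admissible and folds to the matrix of the original word.

The green to red sequence of \cite[Lemma 8.1 and Proposition 8.7]{Q} negates the letters of a positive word one at a time, and moves each to the right by flips. Apply it to the lift of $\eta$. For any signed word, no arrow joins vertices of distinct types in one orbit. So the mutations moving the letters of one orbit commute, and we can move these letters together. The result is a sequence of orbit mutations through quivers of lifted signed words, as Definition \ref{def:fold} requires.
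\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lie}]
The first assertion follows from Lemma \ref{lem:examples} and Theorem \ref{thm:main}. In particular, $(\bU,\bL\cap\bU)$ is a based cluster algebra whose localization is $(\U,\bL)$. For symmetric $C$, \cite[Theorem 1.1]{Q} quasi-categorifies the algebra with the original coefficients. By definition, quasi-categorification is preserved by localization and by changes of coefficients and quantization, see \cite[Sections 4.2, 4.3 and 5.2]{Q}. This gives the second assertion.
\end{proof}

\end{document}
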